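\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\alphabet}{\mathfrak{A}}
\newcommand{\Words}{\mathcal{W}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Info}{\mathsf{I}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of cutoff for random Cayley graphs of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhu recently proved the Aldous--Diaconis conjecture on cutoff for random Cayley graphs of arbitrary finite groups.
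We give a simpler proof of this theorem, with the same range for the number of generators and the same cutoff time, for undirected and directed graphs and in discrete and continuous time.
We interrupt the walk at regular intervals by a uniformly random translation.
The interrupted walk can be described by a product of conjugates, and the Efron--Stein inequality applies directly to its information content.
Resampling a few generators shows that the interruptions change the information content very little.
\end{abstract}

\section{Introduction}\label{sec:intro}

A sequence of random walks exhibits \textit{cutoff} when its distance from equilibrium falls from almost one to almost zero over a period that is negligible on the scale of the mixing time.
The first examples came from card shuffling \cite{DS81,AD86}, and many more are described in \cite{Dia96}.
Aldous and Diaconis \cite{AD85} predicted that, on any large finite group, most generating sets of a suitable size produce cutoff.
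We recall their prediction in its modern formulation \cite{HOT26,Zhu26}.

\begin{conjecture}\label{conj:AD}
Choose $k$ independent uniform elements of a group of order $n$, where $n\to\infty$, $k/\log n\to\infty$, and $\log k=o(\log n)$.
Then, with high probability, simple random walk on the resulting undirected or directed Cayley graph exhibits cutoff.
\end{conjecture}

Zhu \cite{Zhu26} has recently proved a stronger statement, which is Theorem~\ref{thm:main} below.
The purpose of this paper is to give a simpler proof of it.

The early work on the conjecture is due to Hildebrand \cite{H94}, Dou and Hildebrand \cite{DH96}, and Roichman \cite{R96}.
It includes an upper bound on the mixing time that holds in all groups and is sharp for abelian groups.
Hermon and Olesker-Taylor developed an entropic method for abelian groups \cite{HOT26} and for upper triangular matrices \cite{HOT19}.
Nilpotent groups of bounded rank and class were then studied by Hermon and Huang \cite{HH24}, and dihedral and virtually abelian groups by Huang and Rao \cite{HR25}.

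Salez \cite{S24} showed that cutoff follows from a spectral gap together with sufficient concentration of the information content of the walk.
Such concentration is known under non-negative curvature \cite{S24}, for conjugacy-invariant walks \cite{HHPS24}, and in a sharp form for abelian groups \cite{BHS26}.
For random Cayley graphs, the gap is supplied by the theorem of Alon and Roichman \cite{AR94}.
The difficulty therefore lies in proving concentration in an arbitrary group, and this is the main step that we simplify.

We use the notation of \cite{Zhu26}.
Let $G$ be a group of order $n$, with identity $\id$ and uniform distribution $\pi$, and put $[k]=\{1,\dots,k\}$.
The alphabet $\alphabet$ is $[k]\times\{-1,1\}$ in the undirected case and $[k]\times\{1\}$ in the directed case; all our arguments cover both.
The \textbf{index} of a letter $(i,\varepsilon)$ is $i$.
A \textbf{word} $w=((i_1,\varepsilon_1),\dots,(i_m,\varepsilon_m))$ in $\Words_m=\alphabet^m$ is evaluated at $z\in G^k$ by
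\[
w(z)=z_{i_1}^{\varepsilon_1}\cdots z_{i_m}^{\varepsilon_m}.
\]
The walk on the Cayley graph with generators $z$ starts at $\id$, and each step multiplies it on the right by the value of a uniform letter.
We denote its transition matrix, which is doubly stochastic, by $P_z$.
Its law $q_{z,m}$ after $m$ steps is the law of $W(z)$ for a uniform word $W\in\Words_m$.

The number $\xi_t$ of steps made by time $t$ is $\lfloor t\rfloor$ in discrete time, and an independent Poisson variable of mean $t$ in continuous time.
In either case, we put
\[
\mu_{z,t}=\sum_{m\geqslant0}\Pp(\xi_t=m)\,q_{z,m}
\qquad\text{and}\qquad
d_z(t)=\|\mu_{z,t}-\pi\|_{\TV}=\frac12\sum_{x\in G}\Bigl|\mu_{z,t}(x)-\frac1n\Bigr|.
\]
From now on, $Z$ is uniform on $G^k$.
Along a sequence of groups, there is \textbf{cutoff with high probability at time} $\tau$ if, for each fixed $\delta\in(0,1)$, we have $d_Z((1-\delta)\tau)\to1$ and $d_Z((1+\delta)\tau)\to0$ in probability.
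With $\Ent(\mu)=-\sum_x\mu(x)\log\mu(x)$ and $h_m=\E\,\Ent(q_{Z,m})$, the \textbf{entropic time} is
\[
t_*=\inf\bigl\{m\in\mathbb Z_{\geqslant0}:h_m\geqslant\log n-2(\log n)^{2/3}\bigr\}.
\]

\begin{theorem}[{Zhu \cite[Theorem~1.2]{Zhu26}}]\label{thm:main}
Consider any sequence of finite groups $G$ whose orders $n$ tend to infinity, together with integers $k=k(G)$ such that
\begin{equation}\label{eq:regime}
k\geqslant2^{14}\log n\qquad\text{and}\qquad\log k=o(\log n).
\end{equation}
Then $t_*<\infty$ once $n$ is large, and there is cutoff with high probability at time $t_*$.
This holds in the undirected and directed cases, and in discrete and continuous time.
\end{theorem}

The \textbf{information content} after $m$ steps is $\Info_m=-\log q_{Z,m}(W(Z))$, where $W$ is uniform on $\Words_m$ and independent of $Z$.
Its mean is $h_m$.
We derive Theorem~\ref{thm:main} from the following bound, in which the variance is over both $Z$ and $W$.
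Here and below, $C$ stands for an absolute constant, not always the same.

\begin{theorem}\label{thm:information}
For every finite group and all integers $1\leqslant m\leqslant k/16$,
\[
\Var(\Info_m)\leqslant Cm^{3/2}\log^4(2k).
\]
\end{theorem}

Zhu \cite[Theorems~1.3 and~1.4]{Zhu26} obtains the stronger bound $Cm\log^2(2k)$ for $m\leqslant k/4096$, and uses it to estimate the cutoff window.
We do not recover these two refinements.
They are not needed for Theorem~\ref{thm:main}, and settling for the exponent $3/2$ allows a much easier argument.

The idea is to cut the word into about $m^{3/4}$ blocks of fixed length, and to insert an independent uniform element of $G$ before each block.
A second word reaches the same endpoint as $W$ exactly when a certain product of conjugates, one for each block, equals $\id$.
If the two words agree on a block, the corresponding factor disappears, and this is just what the Efron--Stein inequality requires.
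To return to the original walk, note that the first $O(\log m)$ letters of each block are very likely to include a generator used nowhere else.
Resampling such generators has the same effect as inserting the uniform elements.

Several ideas are taken from earlier work.
Generators that occur only once are a classical source of uniform elements \cite{DH96,R96}.
Eberhard and Varj\'u \cite{EV21} bounded the variance of an information content by combining the Efron--Stein inequality with conditioning.
Zhu \cite{Zhu26} applied this method to random Cayley graphs, using as coordinates the positions of the walk at the generators that occur only once, and our use of positions as coordinates comes from there.
The new ingredients are the interrupted walk and its coupling with the original one.
The change of variables in \cite{Zhu26} depends on the pattern of repeated letters, so one must follow how that pattern, the intervals between unrepeated letters, and the generators respond to each kind of resampling \cite[Sections~2--4]{Zhu26}.
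Our blocks are deterministic, and this analysis is replaced by the identity \eqref{eq:conjugates} and a single coupling.
We also need no variance estimate in continuous time.

Section~\ref{sec:words} contains two elementary lemmas.
We study the interrupted walk in Section~\ref{sec:interrupted}, prove Theorem~\ref{thm:information} in Section~\ref{sec:variance}, and deduce Theorem~\ref{thm:main} in Section~\ref{sec:cutoff}.
The only results used without proof are the Efron--Stein inequality and the inequalities of Markov, Chebyshev, and Cantelli.

\section{Words and conditioning}\label{sec:words}

This section prepares two facts about a uniform word $W\in\Words_m$.
An index is a \textbf{singleton} of $W$ if it occurs at exactly one position.
The first fact, a variant of an estimate in the proof of \cite[Lemma~2.2]{Zhu26}, is that singletons are hard to avoid.

\begin{lemma}\label{lem:singleton}
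Let $J\subseteq[m]$ have $\ell\geqslant1$ elements.
The probability that no position in $J$ carries a singleton of $W$ is at most $(4m/k)^{\ell/2}$.
\end{lemma}

\begin{proof}
We may assume that $m\leqslant k$.
Expose the letters outside $J$, and then those in $J$ one at a time.
Call a position in $J$ a \textit{repeat} if its index has been seen earlier in this process.
Given the past, this happens with probability at most $m/k$.
The positions in $J$ that are not repeats have distinct indices, and if none of these is a singleton, then each occurs again at a repeat.
In that case, at least $\ell/2$ positions are repeats.
A union bound over the subsets of $J$ gives probability at most $2^\ell(m/k)^{\ell/2}$.
\end{proof}

Let $f$ and $A$ be functions on $\Words_m$, and let $V$ be another uniform word.
For $w\in\Words_m$, define
\[
\Info_f(w)=-\log\Pp_V\bigl(f(V)=f(w)\bigr),
\qquad
\Info_{f|A}(w)=-\log\Pp_V\bigl(f(V)=f(w)\bigm|A(V)=A(w)\bigr),
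\]
where $\Pp_V$ averages over $V$ alone, even when $f$ is random.
Both quantities lie in $[0,m\log(2k)]$, since there are at most $(2k)^m$ words.
For the function $f(w)=w(Z)$, we have $\Info_f(W)=\Info_m$.

The second fact bounds the effect of conditioning on $A$.
It is in the spirit of \cite[Lemma~2.2]{EV21} and \cite[Lemma~3.1]{Zhu26}.

\begin{lemma}\label{lem:conditioning}
If $A$ is deterministic and $f$ is independent of $W$, then
\[
\E\bigl[(\Info_f(W)-\Info_{f|A}(W))^2\bigr]\leqslant\E\bigl[\Info_A(W)^2+2\,\Info_A(W)\bigr].
\]
\end{lemma}

\begin{proof}
By conditioning, we may take $f$ to be deterministic.
Let $p(x,a)$ be the joint law of $(f(W),A(W))$, with marginals $p_1$ and $p_2$.
The difference $\Delta=\Info_f(W)-\Info_{f|A}(W)$ is the value of
\[
\log\frac{p(x,a)}{p_1(x)\,p_2(a)}
\]
at $(x,a)=(f(W),A(W))$.
Therefore $\Delta\leqslant\Info_A(W)$ and $\E e^{-\Delta}\leqslant\sum_{x,a}p_1(x)p_2(a)=1$.
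The first inequality bounds the positive part $\Delta_+$ by $\Info_A(W)$.
For the negative part, the inequality $(u_-)^2\leqslant2(e^{-u}-1+u)$, valid for all real $u$, gives $\E[\Delta_-^2]\leqslant2\,\E\Delta\leqslant2\,\E\,\Info_A(W)$.
\end{proof}

\section{The interrupted walk}\label{sec:interrupted}

We now define the auxiliary walk and show that its information content is concentrated.
We use the Efron--Stein inequality \cite{ES81,Ste86} in the following form \cite[Theorem~3.1]{BLM13}.
Suppose that $F$ is a real function of independent variables $X_1,\dots,X_s$, each taking finitely many values, and that, for each $c$, the function $F_c$ depends only on the variables other than $X_c$.
Then
\begin{equation}\label{eq:ES}
\Var F\leqslant\sum_{c=1}^s\E\bigl[(F-F_c)^2\bigr].
\end{equation}

Fix a partition of $[m]$ into $r$ consecutive non-empty intervals, called \textbf{blocks}, of length at most $L$.
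It cuts each word $w$ into pieces $w^1,\dots,w^r$.
Let $Y$ be uniform on $G^r$, with $Y$, $Z$, and $W$ independent, and put
\begin{equation}\label{eq:interrupted}
f(w)=Y_1\,w^1(Z)\,Y_2\,w^2(Z)\cdots Y_r\,w^r(Z).
\end{equation}
Thus $f(W)$ is the endpoint of the \textbf{interrupted walk}, and $\Info_f(W)$ is its information content given $Y$ and $Z$.

\begin{proposition}\label{prop:interrupted}
If $k\geqslant2$ and $m\leqslant k$, then $\Var(\Info_f(W))\leqslant CmL^2\log^2(2k)$.
\end{proposition}

\begin{proof}
Write $F=\Info_f(W)$ and $K=\log(2k)>1$.
Let $U_j$ be the position of the interrupted walk at the start of block $j$, so that $U_1=Y_1$ and $U_{j+1}=U_jW^j(Z)Y_{j+1}$.
For fixed $(Z,W)$, the map $Y\mapsto U$ is a bijection of $G^r$.
Hence $U$ is uniform and independent of $(Z,W)$, and the variables
\[
(U_1,W^1),\ \dots,\ (U_r,W^r),\qquad Z_1,\ \dots,\ Z_k
\]
are independent.
Substituting $Y_{j+1}=W^j(Z)^{-1}U_j^{-1}U_{j+1}$ in \eqref{eq:interrupted}, and using $f(W)=U_rW^r(Z)$, we find that every word $V$ satisfies
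\begin{equation}\label{eq:conjugates}
f(V)f(W)^{-1}=\prod_{j=1}^rU_j\,V^j(Z)\,W^j(Z)^{-1}\,U_j^{-1},
\end{equation}
with the factors ordered from left to right.
So $e^{-F}$ is the $\Pp_V$-probability that this product equals $\id$.
We apply \eqref{eq:ES} to the variables listed above, each time taking $F_c=\Info_{f|A}(W)$ for a suitable $A$.

\textit{Removing $(U_j,W^j)$.}
Take $A(w)=w^j$.
Conditioning on $V^j=W^j$ turns the $j$th factor of \eqref{eq:conjugates} into $\id$, and does not affect the law of the other pieces of $V$.
Hence $\Info_{f|A}(W)$ does not depend on $(U_j,W^j)$.
As $\Info_A\leqslant LK$, Lemma~\ref{lem:conditioning} bounds the corresponding term of \eqref{eq:ES} by $3L^2K^2$.

\textit{Removing $Z_i$.}
Let $A(w)$ be the list $(w^1,\dots,w^r)$ with every piece not containing the index $i$ replaced by a blank.
Suppose that $A(V)=A(W)$, a condition that does not involve $Z$.
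For each $j$, either $V^j=W^j$ and the $j$th factor of \eqref{eq:conjugates} is $\id$, or $i$ occurs in neither $V^j$ nor $W^j$.
Hence $\Info_{f|A}(W)$ does not depend on $Z_i$.
If $i$ occurs $M$ times in $W$, then
\[
\Info_A(W)\leqslant MLK-m\log(1-1/k)\leqslant MLK+2m/k.
\]
Since $M$ is binomial with mean $m/k\leqslant1$, we have $\E[M^2]\leqslant2m/k$.
Lemma~\ref{lem:conditioning} therefore bounds the corresponding term of \eqref{eq:ES} by $C(m/k)L^2K^2$.

There are $r\leqslant m$ terms of the first kind and $k$ of the second, and summing them proves the proposition.
\end{proof}

\section{Variance of the information content}\label{sec:variance}

We transfer Proposition~\ref{prop:interrupted} to the original walk by a coupling.

\begin{proof}[Proof of Theorem~\ref{thm:information}]
Again write $K=\log(2k)$.
Since $0\leqslant\Info_m\leqslant mK$, we may assume that $m$ exceeds any given absolute constant.
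Put
\[
r=\lceil m^{3/4}\rceil,\qquad L=\lceil m^{1/4}\rceil,\qquad\ell=\lceil2\log_2m\rceil,
\]
and split $[m]$ into $r$ blocks whose lengths differ by at most one.
These lengths lie between $\ell$ and $L$.
Call the first $\ell$ positions of a block its \textit{head}, and let $\hat w^j$ be the part of a word $w$ in the $j$th head.
Let $D(w)$ be the set of indices that occur in $w$, but only within the heads, and put
\[
A(w)=\bigl(\hat w^1,\dots,\hat w^r,D(w)\bigr).
\]
Let $E$ be the event that every head contains a singleton of $W$.
By Lemma~\ref{lem:singleton}, we have $\Pp(E^c)\leqslant r2^{-\ell}\leqslant1/m$.

\textit{The coupling.}
Form $Z'$ from $Z$ by replacing the coordinates with indices in $D(W)$ by fresh independent uniform elements.
Given $W$, the tuple $Z'$ is uniform.
So the function $f'(w)=w(Z')$ is independent of $W$, and $\Info_{f'}(W)$ has the law of $\Info_m$.
On $E$, set
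\[
Y_j=\hat W^j(Z')\,\hat W^j(Z)^{-1}\qquad(1\leqslant j\leqslant r),
\]
and off $E$, sample $Y$ afresh from the uniform distribution on $G^r$.

We claim that $Y$ is uniform given $(Z,W)$.
On $E$, choose a singleton $i_j$ in the $j$th head for each $j$.
These indices are distinct and belong to $D(W)$.
Once all the other coordinates of $Z'$ are also fixed, $Y_j$ has the form $x_j(Z'_{i_j})^{\pm1}y_j$ with $x_j$ and $y_j$ fixed, while $Z'_{i_1},\dots,Z'_{i_r}$ remain independent and uniform.
This proves the claim.
Consequently, the function $f$ defined by \eqref{eq:interrupted} is also independent of $W$, and Proposition~\ref{prop:interrupted} applies to it.

\textit{The comparison.}
Suppose that $E$ occurs, and let $v$ be any word with $A(v)=A(W)$.
Then $v$ has the same heads as $W$, and outside the heads it uses only indices at which $Z$ and $Z'$ agree.
Thus $v^j(Z')=Y_j\,v^j(Z)$ for every $j$, so that $f'(v)=f(v)$.
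It follows that $\Info_{f'|A}(W)=\Info_{f|A}(W)$ on $E$.
Off $E$, these two quantities differ by at most $mK$.
Writing $\|X\|=\E[X^2]^{1/2}$, and applying Lemma~\ref{lem:conditioning} once to $f$ and once to $f'$, we obtain
\begin{equation}\label{eq:comparison}
\bigl\|\Info_{f'}(W)-\Info_f(W)\bigr\|\leqslant2\,\E\bigl[\Info_A(W)^2+2\,\Info_A(W)\bigr]^{1/2}+\sqrt m\,K.
\end{equation}

The heads have $r\ell$ letters in total, and $D(w)$ is a subset of their indices, so $A$ takes at most $(4k)^{r\ell}$ values.
A union bound over these values gives $\Pp\bigl(\Info_A(W)>r\ell\log(4k)+u\bigr)\leqslant e^{-u}$ for all $u\geqslant0$.
Hence the right-hand side of \eqref{eq:comparison} is at most $Cr\ell K$.
By Proposition~\ref{prop:interrupted} and the triangle inequality,
\[
\Var(\Info_m)^{1/2}\leqslant C\sqrt m\,LK+Cr\ell K\leqslant Cm^{3/4}K^2.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:cutoff}

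It remains to combine Theorem~\ref{thm:information} with a spectral gap, following the scheme of \cite{S24} and \cite[Section~5]{Zhu26}.
One extra step, an application of Cantelli's inequality, is needed to locate the cutoff at $t_*$, since our bound on the fluctuations of $\Info_m$ exceeds the margin $2(\log n)^{2/3}$.

Throughout this section, we assume \eqref{eq:regime}, take $n$ to be large, and write
\[
N=\log n,\qquad\rho=2^7N/k<e^{-4},\qquad R_m=N-\Info_m,\qquad\bar d(m)=\E\,\|q_{Z,m}-\pi\|_{\TV}.
\]
Thus $R_m=\log\bigl(nq_{Z,m}(W(Z))\bigr)$ has mean $N-h_m$, and $\bar d$ is non-increasing.
Let $\lambda(z)$ be the norm of $P_z^\top$ on the functions of mean zero in $L_2(\pi)$.
We first recall the trace proof of the Alon--Roichman theorem \cite{AR94}; compare \cite[Lemma~5.2]{Zhu26}.

\begin{lemma}\label{lem:spectrum}
We have $\Pp(\lambda(Z)^2>\rho)\leqslant1/n$.
\end{lemma}

\begin{proof}
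Let $p=\lceil N\rceil\leqslant2N$, and let $W_1,\dots,W_{2p}$ be the letters of a uniform word $W\in\Words_{2p}$.
The matrix $P_zP_z^\top$ is positive semidefinite and fixes the constants, so
\[
1+\lambda(z)^{2p}\leqslant\tr\bigl((P_zP_z^\top)^p\bigr)=n\,\Pp\bigl(W_1(z)W_2(z)^{-1}\cdots W_{2p-1}(z)W_{2p}(z)^{-1}=\id\bigr).
\]
Given a word with a singleton, this product evaluated at $Z$ is uniform on $G$.
By Lemma~\ref{lem:singleton}, the probability that $W$ has no singleton is at most $(8p/k)^p\leqslant(\rho/8)^p$.
Hence $\E[\lambda(Z)^{2p}]\leqslant n8^{-p}\rho^p\leqslant\rho^p/n$, and Markov's inequality completes the proof.
\end{proof}

The next lemma relates $\bar d$ to the upper tail of $R_m$.

\begin{lemma}\label{lem:distance}
For all integers $m,j\geqslant0$ and all real $b$,
\[
\bar d(m)\geqslant\tfrac12\,\Pp(R_m>1)
\qquad\text{and}\qquad
\bar d(m+j)\leqslant\Pp(R_m>b)+(e^b\rho^j)^{1/2}+\frac1n.
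\]
\end{lemma}

\begin{proof}
For the first bound, sum the inequality $q_{z,m}(x)-1/n\geqslant q_{z,m}(x)/2$ over the points $x$ with $nq_{z,m}(x)>e$, and average over $z$.

For the second, fix $z$, and let $\varphi$ equal $nq_{z,m}$ where this is at most $e^b$, and zero elsewhere.
Its mean under $\pi$ is $1-\eta$, where $\eta=\Pp(R_m>b\mid Z=z)$.
Write
\[
nq_{z,m}-1=(\varphi-1+\eta)+(nq_{z,m}-\varphi-\eta).
\]
The first summand has mean zero and $L_2(\pi)$ norm at most $e^{b/2}$, and the second has $L_1(\pi)$ norm at most $2\eta$.
Applying $(P_z^\top)^j$, which does not increase $L_1(\pi)$ norms, gives $\|q_{z,m+j}-\pi\|_{\TV}\leqslant\lambda(z)^je^{b/2}+\eta$.
Now average over $z$ and use Lemma~\ref{lem:spectrum}.
\end{proof}

Both halves of the cutoff, in discrete and continuous time, will be read off from the following statement.

\begin{proposition}\label{prop:steps}
We have $t_*\leqslant N$ and $t_*\to\infty$.
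Moreover, for each fixed $\delta\in(0,1)$,
\begin{equation}\label{eq:steps}
\sup_{m\geqslant(1+\delta)t_*}\bar d(m)\to0
\qquad\text{and}\qquad
\max_{m\leqslant(1-\delta)t_*}\Pp\bigl(R_m\leqslant\sqrt N\,\bigr)\to0.
\end{equation}
\end{proposition}

\begin{proof}
Let $T=\lceil N/\log(1/\rho)\rceil$, so that $n\rho^T\leqslant1$.
From $\log u\leqslant u-1$, we get
\[
N-\Ent(q_{z,T})\leqslant\|nq_{z,T}-1\|_{L_2(\pi)}^2\leqslant n\lambda(z)^{2T}.
\]
The left-hand side is also at most $N$, so Lemma~\ref{lem:spectrum} gives $N-h_T\leqslant1+N/n\leqslant2$.
Together with $h_m\leqslant m\log(2k)$, this shows that
\begin{equation}\label{eq:range}
\frac{N-2N^{2/3}}{\log(2k)}\leqslant t_*\leqslant T\leqslant N.
\end{equation}
In particular, $t_*\to\infty$ by \eqref{eq:regime}.
It suffices to prove \eqref{eq:steps} separately along the following two parts of the sequence.

\textit{Case 1: $\log k>(\log N)^2$.}
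Here $\log(1/\rho)\sim\log(2k)$, so $t_*\sim T\sim N/\log(2k)$ by \eqref{eq:range}.
Lemma~\ref{lem:distance} with $m=0$ and $b=N$ gives $\bar d(T+1)\leqslant\rho^{1/2}+1/n\to0$, which proves the first limit.
For $m\leqslant(1-\delta)t_*$, we always have $R_m\geqslant N-m\log(2k)\geqslant\delta N/2$, which proves the second.

\textit{Case 2: $\log k\leqslant(\log N)^2$.}
Since $t_*\leqslant N\leqslant k/16$, Theorem~\ref{thm:information} gives $\Var(R_m)\leqslant N^{8/5}$ for all $m\leqslant t_*$.
Put $a=\lceil N^{19/20}\rceil$, which is $o(t_*)$ by \eqref{eq:range}.
Lemma~\ref{lem:distance} with $j=a$ and $b=2a$, and Chebyshev's inequality, show that, for $m\leqslant t_*$,
\begin{equation}\label{eq:implication}
\E R_m\leqslant a\quad\Longrightarrow\quad\bar d(m+a)\leqslant\frac{N^{8/5}}{a^2}+e^{-a}+\frac1n\leqslant2N^{-3/10}.
\end{equation}
As $\E R_{t_*}\leqslant2N^{2/3}\leqslant a$, we get $\bar d(t_*+a)\to0$, and the first limit follows.

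For the second, the minimality of $t_*$ gives $\E R_{t_*-1}>2N^{2/3}$.
Cantelli's inequality states that $\Pp(X>\E X-u)\geqslant u^2/(u^2+\Var X)$ for $u>0$.
Taking $u=N^{2/3}$ and using Lemma~\ref{lem:distance}, we obtain
\[
\bar d(t_*-1)\geqslant\frac12\,\Pp(R_{t_*-1}>1)\geqslant\frac12\cdot\frac{N^{4/3}}{N^{4/3}+N^{8/5}}\geqslant\frac14N^{-4/15}>2N^{-3/10}.
\]
Since $\bar d$ is non-increasing, the conclusion of \eqref{eq:implication} fails for every $m\leqslant t_*-1-a$.
All such $m$ therefore satisfy $\E R_m>a$, and Chebyshev's inequality gives
\[
\Pp\bigl(R_m\leqslant\sqrt N\,\bigr)\leqslant\frac{N^{8/5}}{(a-\sqrt N)^2}\to0.
\]
As $a=o(t_*)$, this covers every $m\leqslant(1-\delta)t_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:steps}, $t_*$ is finite and tends to infinity.
Fix $\delta\in(0,1/2)$, and recall that $\xi_t/t\to1$ in probability as $t\to\infty$, in both discrete and continuous time.
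For $t=(1+2\delta)t_*$, convexity and the first limit in \eqref{eq:steps} give
\[
\E\,d_Z(t)\leqslant\E\,\bar d(\xi_t)\to0.
\]
For $t=(1-2\delta)t_*$, consider the set
\[
S_z=\bigl\{x\in G:nq_{z,m}(x)>e^{\sqrt N}\text{ for some }m\leqslant t_*\bigr\}.
\]
It satisfies $\pi(S_z)\leqslant(N+1)e^{-\sqrt N}$ for every $z$, whereas the second limit in \eqref{eq:steps} gives
\[
\E\,\mu_{Z,t}(G\setminus S_Z)\leqslant\Pp\bigl(\xi_t>(1-\delta)t_*\bigr)+\max_{m\leqslant(1-\delta)t_*}\Pp\bigl(R_m\leqslant\sqrt N\,\bigr)\to0.
\]
Hence $\E\,d_Z(t)\geqslant\E\bigl[\mu_{Z,t}(S_Z)-\pi(S_Z)\bigr]\to1$.
Since $0\leqslant d_Z\leqslant1$, both limits also hold in probability, and the theorem is proved.
\end{proof}

\section*{Use of generative AI}

The arguments and text of this paper were produced by Claude, an AI model, working from the paper \cite{Zhu26} and the literature cited here.

\end{document}
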